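\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\renewcommand{\vec}[1]{{\boldsymbol{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fn}{\mathbb{F}_n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Optimal estimation of conditional extreme quantiles]{Optimal estimation of conditional extreme quantiles from heavy-tailed elliptical random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

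\begin{abstract}
We estimate extreme quantiles of one component of a heavy-tailed consistent elliptical vector given the $N$ others, from a sample of these covariates. Usseglio-Carleve obtained asymptotically normal estimators under an expansion of the density generators, at a rate whose exponent tends to $0$ as $N$ grows. We construct estimators that are asymptotically normal around the true quantile under conditions on the marginal tail alone. We then determine the minimax rate, logarithmic factors included, for every $N$ and every sequence of levels tending to $1$. For polynomial levels, its exponent tends to $1/2$ as $N$ grows. At the levels where extrapolation does not pay, an estimator with no tuning parameter attains the exact minimax constant.
\end{abstract}

\maketitle

{\small\noindent Keywords: \textit{Asymptotic efficiency; Elliptical distribution; Extreme quantiles; Minimax rates; Tauberian remainder.}}

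\section{Introduction}

In finance and insurance, a risk is commonly summarized by a quantile of very high level. When covariates are known before the loss occurs, this quantile should be a conditional one. Without covariates, the heavy-tailed case is well understood. The estimators of \cite{hill} and \cite{weissman} are asymptotically normal under a second order condition (see \cite{dHF}), and limits to the attainable accuracy were found by \cite{HW}, \cite{drees} and \cite{novak}.

Elliptical distributions are a standard way to bring in covariates. In this model, \cite{abdous} condition on a covariate that is itself extreme, \cite{pere} estimate unconditional extreme quantile regions, and \cite{ryan} study estimators of the density generator. Our problem is that of \cite{MRU} and \cite{UC}. The vector $(\vec X,Y)\in\R^N\times\R$ is elliptical and consistent in the sense of \cite{kano}, with tail index $\gamma>0$. One observes $n$ copies of $\vec X$ and wants the quantile of level $\alpha_n\to1$ of $Y$ given $\vec X=\vec x$. These two papers start from an equivalence between the standardized conditional and unconditional tails,
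\begin{equation}\label{equiv}
\bar\Phi_{R^*}(t)\underset{t\to\infty}{\sim}\ell(\vec x)\,\bar\Phi_R(t^\eta),\qquad \eta=1+\gamma N .
\end{equation}
Under a second order condition of index $\rho<0$ on $\Phi_R$, Theorems 4.1 and 4.3 of \cite{UC} give asymptotic normality around the approximate quantile deduced from \eqref{equiv}. Normality around the true quantile (Propositions 4.2 and 4.5 there) needs two more hypotheses. One is a second order expansion of the density generators in all dimensions. The other requires, up to a logarithm, that the number $k_n$ of order statistics satisfy
\begin{equation}\label{restriction}
\sqrt{k_n}\,(1-\alpha_n)^{\min(-\rho,2\gamma)/\eta}\to0 .
\end{equation}
This forces a very slow rate when $N$ is large. The conclusion of that paper asks for weaker assumptions, for an optimal tuning, and for a method suited to large $N$. We know of no later improvement, and of no lower bound for this problem.

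In this paper, we remove both hypotheses and find the optimal rate at every level. We replace \eqref{equiv} by an exact formula. It shows that the number of observations that are informative about the quantile is of order $n(1-\alpha_n)^{1/\eta}$, which is much larger than $n(1-\alpha_n)$. Our main result, Theorem~\ref{th:minimax}, gives the minimax rate up to constants over a second order class. For $\alpha_n=1-n^{-\theta}$ and $\beta=-\rho$, and leaving logarithms aside, the relative error is $n^{-e}$, and the exponent $e$ goes from at most
\begin{equation}\label{exponents}
\min\Big\{\frac{\beta}{2\beta+1},\ \frac25,\ \frac{\theta\min(\beta,2\gamma)}{\eta}\Big\}
\qquad\text{to}\qquad
\max\Big\{\frac{\beta}{2\beta+1},\ \frac12-\frac{\theta}{2\eta}\Big\}.
\end{equation}

Several ingredients are borrowed. The exact formula rests on an identity of \cite{craig}. It is an Abel integral, as in Wicksell's problem, where a slowly diverging variance is a known phenomenon (\cite{GJ}, \cite{GL98}). A frequency cut-off of order $\ln n$ is the classical device for analytic densities (\cite{GL96}), and Mellin transforms were applied to normal mixtures by \cite{BP}. Proposition~\ref{prop:second} follows the Fourier method of Tauberian remainder theory (\cite{korevaar}). Correcting a parametric fit with a kernel is in the spirit of \cite{HG}. The last of our three lower bound constructions adapts those of \cite{HW} and \cite{novak}.

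Section~\ref{sec:prelim} presents the model and the formula for the conditional tail. Section~\ref{sec:coef} estimates the quantities that enter it. Section~\ref{sec:quant} gives the asymptotic normality of intermediate and high quantile estimators, and Section~\ref{sec:opt} the optimality results. Section~\ref{sec:ex} compares the rates on the Student distribution. The proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We consider a consistent elliptical vector, that is, a Gaussian scale mixture
\[
(\vec X,Y)\overset{d}{=}\vec\mu+\xi\,\vec\Sigma^{1/2}\vec G,
\]
where $\vec G$ is standard normal in $\R^{N+1}$, $\xi>0$ is independent of $\vec G$, and $\vec\Sigma$ is positive definite. As in \cite{UC}, $\vec\mu$ and $\vec\Sigma$ are known, the law of $\xi$ is unknown, and the data are independent copies $\vec X_1,\dots,\vec X_n$ of $\vec X$. The dimension $N\ge1$ and the point $\vec x\neq\vec\mu_{\vec X}$ are fixed. We put
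\[
M(\vec x)=(\vec x-\vec\mu_{\vec X})^T\vec\Sigma_{\vec X}^{-1}(\vec x-\vec\mu_{\vec X}),\qquad m=M(\vec x)>0 .
\]
Let $W$ be the first component of $\vec\Sigma_{\vec X}^{-1/2}(\vec X-\vec\mu_{\vec X})$, and $\Phi_R$ its c.d.f. Let $\Phi_{R^*}$ be the c.d.f.\ of $(Y-\mu_{Y|\vec X})/\sigma_{Y|\vec X}$ given $\vec X=\vec x$, where
\[
\mu_{Y|\vec X}=\mu_Y+\vec\Sigma_{\vec XY}^T\vec\Sigma_{\vec X}^{-1}(\vec x-\vec\mu_{\vec X}),\qquad
\sigma^2_{Y|\vec X}=\Sigma_Y-\vec\Sigma_{\vec XY}^T\vec\Sigma_{\vec X}^{-1}\vec\Sigma_{\vec XY}.
\]
A bar denotes a survival function. For $p_n=1-\alpha_n\to0$, the target is
\begin{equation}\label{target}
q_{\alpha_n}=q_{\alpha_n}(Y|\vec X=\vec x)=\mu_{Y|\vec X}+\sigma_{Y|\vec X}\,t_n,\qquad t_n=\Phi_{R^*}^{-1}(\alpha_n).
\end{equation}

\emph{Throughout, $\bar\Phi_R$ is regularly varying with index $-1/\gamma<0$.} We write $\nu=N/2$ and $b=1/(2\gamma)$, so that $2(b+\nu)=\eta/\gamma$. For extrapolation we need more, namely Assumption 1 of \cite{UC}.

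\begin{assumption}[Second order regular variation]\label{as}
For some $\rho=-\beta<0$ and some function $A$ of constant sign tending to $0$, the function $U(t)=\Phi_R^{-1}(1-1/t)$ satisfies
\[
\lim_{t\to\infty}\frac{U(zt)/U(t)-z^\gamma}{A(t)}=z^\gamma\,\frac{z^\rho-1}{\rho},\qquad z>0 .
\]
\end{assumption}

Minimax statements use the usual uniform counterpart of this condition.

\begin{definition}[Second order class]\label{def:class}
Fix $\beta>0$, $0<\gamma_-<\gamma_+$, and a constant $B$ large enough in terms of these three numbers. The class $\cP$ consists of the laws of $\xi$ for which, with some $\gamma\in[\gamma_-,\gamma_+]$ and $c\in[1/B,B]$,
\[
\big|\bar\Phi_R(t)/(ct^{-1/\gamma})-1\big|\le Bt^{-\beta/\gamma},\qquad t\ge1 .
\]
\end{definition}

We work on a logarithmic scale. Let $f$ be the density of $\ln M(\vec X)$, and $H(y)=\bar\Phi_R(e^{y/2})$. Under Assumption~\ref{as}, $|A|$ is regularly varying with index $\rho$, and there is $c>0$ such that
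\begin{equation}\label{hall}
H(y)=ce^{-by}\big(1+O(\delta(y))\big),\qquad y\to\infty,
\end{equation}
with $\delta(y)=|A(e^{by})|$ (see \cite{dHF}, Section 2.3 and Theorem B.2.2). On $\cP$, \eqref{hall} holds uniformly with $\delta(y)=e^{-\beta by}$.

Put $y_0=\ln m$. To $t>0$ we associate $y=\ln(m+t^2)$ and $\tau(y)=1-me^{-y}$, and $y_n$ is the value associated with $t_n$. For a function $h$, define
\[
\cT h(y)=\int_0^\infty\psi_{\tau(y)}(z)\,h(y+z)\,dz,\qquad
\psi_\tau(z)=\frac{\sqrt\tau\,e^{(1-\nu)z}}{2\pi(e^z-1+\tau)\sqrt{e^z-1}} .
\]

\begin{lemma}[Exact conditional tail]\label{lem:exact}
For all $t>0$,
\begin{equation}\label{exact}
\bar\Phi_{R^*}(t)=e^{-\nu(y-y_0)}\,\frac{\cT f(y)}{f(y_0)} .
\end{equation}
\end{lemma}

The constants below are expressed through $\Lambda_\tau(s)=\int_0^\infty\psi_\tau(z)e^{-sz}dz$ and a function $\Theta$:
\[
\Lambda_1(s)=\frac{\Gamma(s+\nu+\frac12)}{2\sqrt\pi\,\Gamma(s+\nu+1)},\qquad
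\Theta(s)=\frac{2\sqrt\pi\,s\,\Gamma(s+\nu)}{\Gamma(\nu)\,\Gamma(s+\frac12)} .
\]

\begin{lemma}[Regular variation properties]\label{lem:rv}
As $y$ and $t$ tend to infinity,
\[
f(y)\sim\Theta(b)H(y),\qquad \cT f(y)\sim\Lambda_1(b)f(y),\qquad
-\frac{d\ln\bar\Phi_{R^*}(t)}{d\ln t}\to\frac\eta\gamma .
\]
Moreover $f\asymp H$ on $[y_0,\infty)$ and $\cT f\asymp H$ on $[y_0+1,\infty)$. All this holds uniformly on $\cP$.
\end{lemma}

The next result refines \eqref{equiv} to the second order, with no hypothesis on the generators.

\begin{prop}[Second order behavior of the conditional tail]\label{prop:second}
Under Assumption~\ref{as}, and also uniformly on $\cP$,
\[
\cT f(y)=\Lambda_{\tau(y)}(b)\,\Theta(b)\,ce^{-by}\big(1+O(y^{N/2}\delta(y))\big),\qquad y\to\infty .
\]
\end{prop}

We will see in Section~\ref{sec:opt} that the factor $y^{N/2}$ is sharp on $\cP$.

\section{Extremal coefficients estimation}\label{sec:coef}

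By \eqref{exact}, we have to estimate $f$ at $y_0$ and in its tail. The value $f(y_0)$ takes the place of the coefficient $\ell(\vec x)=m^\nu\Lambda_1(b)\Theta(b)/f(y_0)$.

\subsection{Estimation of $\eta$}
Let $W_{[1]}\ge\dots\ge W_{[n]}$ be the ordered sample of $W$, and let $k_n\to\infty$ with $k_n=o(n)$. Like \cite{UC}, we use the Hill estimator:
\[
\hat\gamma=\frac1{k_n}\sum_{i=1}^{k_n}\ln\frac{W_{[i]}}{W_{[k_n+1]}},\qquad
\hat\eta=1+N\hat\gamma,\qquad \hat b=\frac1{2\hat\gamma}.
\]
Under Assumption~\ref{as}, if $\sqrt{k_n}A(n/k_n)\to A_\infty\in\R$, then (\cite{dHF}, Theorem 3.2.5)
\begin{equation}\label{hill}
\sqrt{k_n}(\hat\gamma-\gamma)\overset d\to\mathcal N\big(A_\infty/(1-\rho),\gamma^2\big).
\end{equation}
In view of Lemma~\ref{lem:rv}, the corresponding fit of the tail of $f$ is
\[
\tilde f(y)=\Theta(\hat b)\,\frac{k_n}{n}\,\big(W_{[k_n+1]}^2\,e^{-y}\big)^{\hat b}.
\]

\subsection{Estimation of $f$}
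For a bounded, compactly supported function $a$ with $a(-u)=\overline{a(u)}$, define the real kernel
\[
K[a](z)=e^{-z^2/2}\,\check a(z),\qquad \check a(z)=\frac1{2\pi}\int a(u)e^{-iuz}du .
\]
The Gaussian factor is there to preserve relative accuracy far in the tail. Let $\Fn$ be the empirical measure of the variables $L_i=\ln M(\vec X_i)$.

\begin{definition}[Estimator of $f$]
With $\Omega_n=\pi^{-1}\ln n+\sqrt{\ln n}$, set
\[
D_n(z)=K[\ind_{[-\Omega_n,\Omega_n]}](z)=\frac{\sin(\Omega_nz)}{\pi z}\,e^{-z^2/2},\qquad
\hat f(y)=D_n*\Fn(y)=\frac1n\sum_{i=1}^nD_n(y-L_i).
\]
\end{definition}

\begin{prop}[Asymptotic normality of $\hat f(y_0)$]\label{prop:f}
With $v_{1,n}=\ln n/(\pi^2nf(y_0))$,
\[
v_{1,n}^{-1/2}\big(\hat f(y_0)/f(y_0)-1\big)\overset d\to\mathcal N(0,1).
\]
This remains true if the law of $\xi$ varies with $n$ in $\cP$.
\end{prop}

\section{Extreme quantiles estimation}\label{sec:quant}

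Our estimators invert \eqref{exact}. Given an estimate $h$ of $f$ and a starting point $y_-$, let
\[
t[h,y_-]=\sqrt{e^{\hat y}-m},\qquad
\hat y=\inf\big\{y\ge y_-:\ e^{-\nu(y-y_0)}\,\cT h(y)\le p_n\hat f(y_0)\big\}.
\]
An estimator of $t_n$ is set to $1$ when it is undefined. The difficulty of the problem is governed by
\[
\kappa_n=n\bar\Phi_R(t_n),
\]
the expected number of $W_i$ above $t_n$. By Lemmas~\ref{lem:exact} and~\ref{lem:rv}, $y_n\to\infty$, $\kappa_n\sim nH(y_n)$ and $p_n\asymp e^{-\nu y_n}H(y_n)$. Therefore, under Assumption~\ref{as} and uniformly on $\cP$,
\begin{equation}\label{kappa}
\kappa_n\asymp n(1-\alpha_n)^{1/\eta}.
\end{equation}
We separate intermediate from high quantiles according to $\kappa_n$, instead of $n(1-\alpha_n)$.

\subsection{Intermediate quantiles}
When $\kappa_n$ is large, no extrapolation is needed.

\begin{definition}[Intermediate quantile estimator]
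Set $\hat t_n=t[\hat f,y_0+1]$ and $\hat q_{\alpha_n}=\mu_{Y|\vec X}+\sigma_{Y|\vec X}\hat t_n$.
\end{definition}

\begin{theorem}[Asymptotic normality of $\hat q_{\alpha_n}$]\label{th:int}
If $\kappa_n/(\ln n)^5\to\infty$, then
\[
\frac1{\sigma_n}\Big(\frac{\hat q_{\alpha_n}}{q_{\alpha_n}}-1\Big)\overset d\to\mathcal N(0,1),
\]
where
\[
\sigma_n^2=\frac{\gamma^2}{\eta^2}(v_{1,n}+v_{2,n}),\qquad
v_{2,n}=\frac{\ln\ln n}{4\pi^2\Lambda_1(b)^2\Theta(b)\,\kappa_n}.
\]
The same holds for $\sigma_n^{-1}\ln(\hat t_n/t_n)$. Both limits remain true if the law of $\xi$ varies with $n$ in $\cP$.
\end{theorem}

This theorem uses no second order condition, and the estimator has no tuning parameter. It covers $\alpha_n=1-n^{-\theta}$ for all $0<\theta<1+\gamma N$, whereas the intermediate estimator of \cite{UC} requires $\theta<1$.

\subsection{High quantiles}
When $\kappa_n$ is small, we use the fitted tail.

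\begin{definition}[High quantile estimator]
Set $\tilde t_n=t[\tilde f,y_0+1]$ and $\tilde q_{\alpha_n}=\mu_{Y|\vec X}+\sigma_{Y|\vec X}\tilde t_n$.
\end{definition}

\begin{theorem}[Asymptotic normality of $\tilde q_{\alpha_n}$]\label{th:high}
Let Assumption~\ref{as} hold, with $\sqrt{k_n}A(n/k_n)\to A_\infty\in\R$. Put $d_n=k_n/\kappa_n$. Suppose that $\ln d_n=o(\sqrt{k_n})$, and that $d_n\ge(\ln n)^{C_0}$ for some $C_0>N/(2\beta)$. Then
\[
\frac{\sqrt{k_n}}{\ln d_n}\Big(\frac{\tilde q_{\alpha_n}}{q_{\alpha_n}}-1\Big)\overset d\to
\mathcal N\Big(\frac{A_\infty}{\eta(1-\rho)},\frac{\gamma^2}{\eta^2}\Big).
\]
\end{theorem}

After renormalization, the variance is that of Proposition 4.5 in \cite{UC}. However, the expansion of the generators and the restriction \eqref{restriction} have disappeared, so $k_n$ can be as large as the Hill estimator allows. The two theorems overlap: if $k_n$ grows like a power of $n$, the first applies when $\kappa_n\ge\sqrt{k_n}$ and the second when $\kappa_n\le\sqrt{k_n}$. Together they cover all levels with $\ln(1-\alpha_n)=o(\sqrt{k_n})$.

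\section{Optimal rates of convergence}\label{sec:opt}

\subsection{Minimax rate}
Let $k_n^*=n^{2\beta/(2\beta+1)}$ and $\ln_+=\max(\ln,0)$. The optimal rate $r_n$ is given by
\begin{equation}\label{rate}
r_n^2=\frac{\ln n}{n}
+\frac1{\kappa_n}\ln\Big(1+\min\Big(1,\frac{\kappa_n}{k_n^*}\Big)^{2\beta+1}(\ln n)^N\Big)
+\frac1{k_n^*}\ln_+^2\frac{k_n^*}{\kappa_n}.
\end{equation}
The three terms come from $f(y_0)$, from the local behavior of $f$ near $y_n$, and from the tail index. The order of $r_n$ is unchanged if $\kappa_n$ is replaced by $n(1-\alpha_n)^{1/\eta}$.

For $\kappa_n$ slightly below $k_n^*$ we need a third estimator. It takes the low frequencies of $f$ from the fitted tail and the high frequencies from the data. For integers $j\ge0$, let
\[
\Pi(u)=\min\big(1,(2-|u|)_+\big),\qquad K_j=K[\Pi(\cdot/2^j)],\qquad
\hat f_j=(D_n-K_j)*\Fn+K_j*\tilde f .
\]

\begin{definition}[Combined estimator]
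Take $k_n=\lfloor k_n^*\rfloor$, and put $\hat\omega=\big(k_n^*/(np_n^{1/\hat\eta})\big)^{(2\beta+1)/N}$ and $\tilde y=\ln(m+\tilde t_n^{\,2})$. Set
\[
t_n^\star=\begin{cases}
\hat t_n&\text{if }\hat\omega<1,\\
t\big[\hat f_{\lfloor\log_2\hat\omega\rfloor},\ \max(y_0+1,\tilde y-1)\big]&\text{if }1\le\hat\omega\le\Omega_n/2,\\
\tilde t_n&\text{otherwise.}
\end{cases}
\]
\end{definition}

In the next two theorems, $t_n$, $r_n$ and $\sigma_n$ are computed under the law $P$. The infima run over all positive estimators $T_n$ based on $\vec X_1,\dots,\vec X_n$.

\begin{theorem}[Minimax rate at all levels]\label{th:minimax}
Let $N\ge1$, and let $\alpha_n\to1$ be arbitrary.
\begin{enumerate}
\item[(i)] The estimator $t_n^\star$ attains the rate $r_n$:
\[
\lim_{C\to\infty}\ \limsup_{n\to\infty}\ \sup_{P\in\cP}\ \Prob_P\big(|\ln(t_n^\star/t_n)|>Cr_n\big)=0 .
\]
\item[(ii)] No estimator does better. For each $\gamma_0\in(\gamma_-,\gamma_+)$ there is $c_0>0$ such that
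\[
\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{P\in\cP,\ |\gamma-\gamma_0|\le(k_n^*)^{-1/2}}\ \Prob_P\big(|\ln(T_n/t_n)|\ge c_0r_n\big)\ge\frac14 .
\]
\end{enumerate}
\end{theorem}

With \eqref{kappa}, this gives the second exponent in \eqref{exponents}. It also shows that the ratio $T_n/t_n$ can tend to $1$ in probability uniformly on $\cP$ if and only if $\ln(1-\alpha_n)=o(n^{\beta/(2\beta+1)})$.

The rate is not monotone in the level. At $\kappa_n\asymp k_n^*(\ln n)^{-N/(2\beta+1)}$ it is of order $(\ln n)^{N/(4\beta+2)}/\sqrt{k_n^*}$. For $N>4\beta+2$, this exceeds its order $\ln n/\sqrt{k_n^*}$ at $\kappa_n\asymp1$. The same level shows that Proposition~\ref{prop:second} is sharp. With a remainder $o(y^{N/2}\delta(y))$ uniformly on $\cP$, expansion \eqref{highexp} below would give $\tilde t_n$ an error $o_\Prob(r_n)$ there, contrary to (ii).

\subsection{Exact constant}
When $\kappa_n$ is at least of order $k_n^*$, even the variance in Theorem~\ref{th:int} cannot be lowered, and knowing $\gamma$ and $\beta$ does not help.

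\begin{theorem}[Efficiency of $\hat t_n$]\label{th:eff}
Let $\gamma_0\in[\gamma_-,\gamma_+]$, and let $\alpha_n\to1$ with $k_n^*=O\big(n(1-\alpha_n)^{1/(1+\gamma_0N)}\big)$. Then, for every $z>0$ and $G$ standard normal,
\[
\lim_{n\to\infty}\ \inf_{T_n}\ \sup_{P\in\cP,\ \gamma=\gamma_0}\ \Prob_P\big(|\ln(T_n/t_n)|>z\sigma_n\big)=\Prob(|G|>z),
\]
and $T_n=\hat t_n$ attains this limit.
\end{theorem}

\section{The Student example}\label{sec:ex}

The simulation study of \cite{UC} uses a Student vector with $2$ degrees of freedom and $\alpha_n=1-n^{-1.25}$. Here $\gamma=1/2$, $\beta=1$ and $\eta=1+N/2$. Table~\ref{tab} gives the exponents \eqref{exponents} in this setting.

\begin{table}[h]
\begin{tabular}{lccccc}
$N$&3&8&23&48&$\to\infty$\\\hline
\cite{UC}, at most&$1/3$&0.25&0.10&0.05&0\\
Theorem~\ref{th:minimax}&$1/3$&0.375&0.45&0.475&$1/2$\\\hline
\end{tabular}
\medskip
\caption{Exponent $e$ of the relative error $n^{-e}$, up to logarithms.}\label{tab}
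\end{table}

The loss in the first row comes from the method itself. The conditional law is a rescaled Student law with $N+2$ degrees of freedom. Hence $t_n$ differs from the approximation given by \eqref{equiv} by a relative amount of exact order $p_n^{2/(N+2)}$, and an estimator centered at that approximation inherits this bias.

\section{Conclusion}

Conditions on the marginal tail suffice for asymptotically normal estimation of extreme conditional quantiles in the consistent elliptical model, and \eqref{rate} is the optimal rate at every level. At polynomial levels, a larger number of covariates never lowers its exponent. The constants do depend on $N$, and we have not studied finite samples.

Some questions remain. The estimator $t_n^\star$ uses $\beta$, and the results of \cite{CK} on the tail index suggest that adaptation has a small price when $\kappa_n\ll k_n^*$. We do not know the exact constant in that range. We have also not treated estimated $\vec\mu$ and $\vec\Sigma$, or risk measures other than quantiles.

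\section*{Appendix}
\renewcommand{\thesection}{A}\setcounter{equation}{0}\setcounter{theorem}{0}

\subsection*{Notation and kernel estimates}
The law of $\xi$ is either fixed or an arbitrary element of $\cP$ depending on $n$. In the second case, all constants and limits are uniform on $\cP$. We write $\lesssim$ for an inequality up to a constant, $\jp u=1+|u|$, $s=\lambda+iu$, and $\cL h(s)=\int e^{sy}h(y)dy$. Bounds are uniform for $\lambda$ in bounded sets and for $\tau\in[1/2,1]$. This interval contains $\tau(y)$ when $y\ge y_0+1$.

Let $\cT_\tau$ be the operator $\cT$ with $\tau$ frozen, so that $\cL(\cT_\tau h)=\Lambda_\tau\,\cL h$. With $V=\ln(2\xi^2)$,
\[
f(y)=\E\,\varphi(y-V),\quad \varphi(y)=\frac{e^{\nu y-e^y}}{\Gamma(\nu)},\qquad
H(y)=\E\,\chi(y-V),\quad \chi(y)=\Prob(G>\sqrt2e^{y/2}).
\]
For $\lambda>0$ we have $\cL\varphi(s)=\Gamma(\nu+s)/\Gamma(\nu)$ and $\cL\chi(s)=\Gamma(\frac12+s)/(2\sqrt\pi s)$. Thus $\Theta=\cL\varphi/\cL\chi$.

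By Potter's bounds, or directly on $\cP$, there is $\lambda_0>0$ such that
\begin{equation}\label{potter}
H(y-z)\lesssim H(y)\max(1,e^{\lambda_0z})\quad(y,z\in\R),\qquad
\int_{y_0}^y\frac{dz}{H(z)}\lesssim\frac1{H(y)}\quad(y\ge y_0).
\end{equation}
Let $\lambda_1=\lambda_0+1$. Since $\chi(0)\Prob(V\ge y)\le H(y)$,
\begin{equation}\label{dom}
\E\min\big(1,e^{-\lambda_1(y-V)}\big)=\lambda_1\int_0^\infty e^{-\lambda_1z}\,\Prob(V\ge y-z)\,dz\lesssim H(y).
\end{equation}
In particular, $f$, $|f'|$ and $|f''|$ are $\lesssim H$ on $\R$.

For $\lambda\ge0$ we have
\begin{equation}\label{symbols}
\begin{gathered}
|\Theta(s)|+\jp u|\Theta'(s)|\lesssim\jp u^{\nu+1/2},\\
\Lambda_\tau(s)=\frac{(1+s)^{-1/2}}{2\sqrt{\pi\tau}}+O(\jp u^{-1}),\qquad
|\Lambda_\tau'(s)|\lesssim\jp u^{-3/2}.
\end{gathered}
\end{equation}
The first line follows from Stirling's formula, which also gives $|\Theta(s)|\gtrsim\jp u^{\nu+1/2}$ for $\lambda$ positive and bounded away from $0$. For the second line, subtract $e^{-z}/(2\pi\sqrt{\tau z})$ from $\psi_\tau(z)$. The remainder is $\sqrt z$ times a smooth function on $[0,\infty)$ that decays exponentially with its derivatives. One integration by parts gives the expansion of $\Lambda_\tau$, and two give the bound on $\Lambda_\tau'$. The expansion is unchanged if $\psi_\tau(z)$ is multiplied by $e^{-z^2/2}$.

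Finally, for all real $\lambda$,
\[
\cL K[a](\lambda+iu)=(a*E_\lambda)(u),\qquad E_\lambda(u)=(2\pi)^{-1/2}e^{(\lambda+iu)^2/2},\qquad\int E_\lambda=1 .
\]
Young's inequality and $\jp{u}^r\le\jp{v}^r\jp{u-v}^{|r|}$ give, for each real $r$,
\begin{equation}\label{young}
\|\jp\cdot^r(a*E_\lambda)\|_q\lesssim\|\jp\cdot^ra\|_q,\qquad q=1,2.
\end{equation}

\begin{lemma}\label{lem:ker}
(i) If $\Omega\ge1$ and $\ind_{[-\Omega,\Omega]}\le a\le1$, then $|\cL K[a](b)-1|\lesssim e^{-\Omega^2/2}$, and for some constant $C$,
\[
|K[a]*f-f|\lesssim\Omega^Ce^{-\pi\Omega/2}H\quad\text{on }\R .
\]
In particular $|K_j*f-f|\lesssim e^{-2^j}H$ and $\sup|D_n*f-f|/H=o(n^{-1/2})$.

(ii) There are functions $J_j$ and $J_{j,\tau}$, with transforms $\Theta\,\cL K_j$ and $\Lambda_\tau\Theta\,\cL K_j$, such that $K_j*f=J_j*H$ and $\cT_\tau(K_j*f)=J_{j,\tau}*H$. For $\lambda\ge0$,
\[
\int e^{\lambda z}|J_j(z)|dz\lesssim2^{j(\nu+1/2)},\qquad \int e^{\lambda z}|J_{j,\tau}(z)|dz\lesssim2^{j\nu}.
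\]
\end{lemma}

\begin{proof}
(i) We have $|\cL K[a](s)-1|\lesssim e^{-(\Omega-|u|)_+^2/2}$ and $|\cL\varphi(s)|\lesssim\jp u^{\nu+\lambda}e^{-\pi|u|/2}$. Fourier inversion on the lines $\lambda=0$ and $\lambda=\lambda_1$ gives
\[
|K[a]*\varphi-\varphi|(y)\lesssim\Omega^Ce^{-\pi\Omega/2}\min(1,e^{-\lambda_1y}).
\]
Now apply \eqref{dom}.

(ii) Let $(\Xi,r)$ be $(\Theta,\nu+\frac12)$ or $(\Lambda_\tau\Theta,\nu)$. Define $J$ by inverting $\Xi\,\cL K_j$ on a line $\lambda\ge0$. By Cauchy's theorem, $J$ does not depend on the line. Write $\Pi(\cdot/2^j)=\sum_{l=0}^ja_l$, with $a_0=\Pi$ and $a_l=\Pi(\cdot/2^l)-\Pi(\cdot/2^{l-1})$. On the support of $a_l$ we have $\jp u\asymp2^l$ and $|a_l|+2^l|a_l'|\lesssim1$. By \eqref{symbols} and \eqref{young}, the function $F_l(u)=\Xi(\lambda+iu)(a_l*E_\lambda)(u)$ satisfies
\[
\|F_l\|_2\lesssim2^{l(r+1/2)},\qquad\|F_l'\|_2\lesssim2^{l(r-1/2)}.
\]
The Carlson--Beurling inequality $\|\check F\|_1^2\lesssim\|F\|_2\|F'\|_2$ gives $\|\check F_l\|_1\lesssim2^{lr}$. Summing over $l$ proves the bounds. Comparing transforms gives $J_j*\chi=K_j*\varphi$ and $J_{j,\tau}*\chi=\cT_\tau(K_j*\varphi)$. It remains to evaluate at $y-V$ and take expectations.
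\end{proof}

\subsection*{Proof of Lemma~\ref{lem:exact}}
Let $g(v)=v^{-\nu}f(\ln v)=\E[(2\xi^2)^{-\nu}e^{-v/(2\xi^2)}]/\Gamma(\nu)$. By Bayes' formula, with $\bar\Phi$ the standard normal tail,
\begin{equation}\label{bayes}
\bar\Phi_{R^*}(t)=\frac{\E\big[(2\xi^2)^{-\nu}e^{-m/(2\xi^2)}\,\bar\Phi(t/\xi)\big]}{\Gamma(\nu)\,g(m)} .
\end{equation}
Craig's identity reads $\bar\Phi(z)=\pi^{-1}\int_0^\infty e^{-z^2(1+w^2)/2}(1+w^2)^{-1}dw$ for $z\ge0$. Hence
\begin{equation}\label{craig}
\bar\Phi_{R^*}(t)=\frac1{\pi g(m)}\int_0^\infty g\big(m+t^2(1+w^2)\big)\frac{dw}{1+w^2}.
\end{equation}
The substitution $m+t^2(1+w^2)=e^{y+z}$, that is $w^2=(e^z-1)/\tau(y)$, gives \eqref{exact}. \qed

\subsection*{Proof of Lemma~\ref{lem:rv}}
We have $H(y-z)/H(y)\to e^{bz}$ as $y\to\infty$. For fixed $j$, dominated convergence and \eqref{potter} give $(J_j*H)(y)/H(y)\to\Theta(b)\cL K_j(b)$. By Lemma~\ref{lem:ker}, $\limsup_{y\to\infty}|f(y)/H(y)-\Theta(b)|\lesssim e^{-2^j}$ for every $j$. This is the first claim, and the second follows by dominated convergence. Since $e^{-\nu y}f(y)$ is decreasing, $f\gtrsim H$ extends to $[y_0,\infty)$, which gives the two-sided bounds.

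Let $f^+$ and $\Theta^+$ be defined as $f$ and $\Theta$, with $\nu+\frac12$ in place of $\nu$. The first claim applies to them too. Differentiating \eqref{bayes}, we get
\[
-\frac{d\ln\bar\Phi_{R^*}(t)}{d\ln t}
=\frac{\sqrt{\tau(y)}\,\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu)}\,\frac{f^+(y)}{\cT f(y)}
\to\frac{\Gamma(\nu+\frac12)\,\Theta^+(b)}{\sqrt\pi\,\Gamma(\nu)\Lambda_1(b)\Theta(b)}=2(b+\nu).\qquad\Box
\]

\subsection*{Proof of Proposition~\ref{prop:second}}
Put $H_0(y)=ce^{-by}$ on $\R$, and fix $\lambda_2>b(1+\beta)$. By \eqref{hall} and Potter's bounds, for $y$ large and all real $z$,
\[
|H-H_0|(y-z)\lesssim\delta(y)H_0(y)\max(1,e^{\lambda_2z}).
\]
When $y-z$ is below a fixed threshold, this uses only $H\le1$ and $\delta(y)H_0(y)\gtrsim e^{-\lambda_2y}$. Writing $H=H_0+(H-H_0)$ in Lemma~\ref{lem:ker}(ii), we obtain, uniformly in $j$,
\begin{equation}\label{lowfreq}
\cT_\tau(K_j*f)(y)=H_0(y)\big[\Lambda_\tau(b)\Theta(b)\,\cL K_j(b)+O(2^{j\nu}\delta(y))\big].
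\end{equation}
Take $\tau=\tau(y)$ and $2^j\in[\lambda_2y,2\lambda_2y]$. By Lemma~\ref{lem:ker}(i), replacing $K_j*f$ by $f$ and $\cL K_j(b)$ by $1$ costs $O(e^{-\lambda_2y}H_0(y))=O(\delta(y)H_0(y))$. \qed

\subsection*{Proof of Proposition~\ref{prop:f}}
The bias is $o(n^{-1/2})$ by Lemma~\ref{lem:ker}(i). We have $\int D_n^2\sim\Omega_n/\pi$, and $\int_{|z|>\varepsilon}D_n^2=O(1)$ for each $\varepsilon>0$. As $f$ and $f'$ are bounded, $\operatorname{Var}D_n(y_0-L_1)\sim f(y_0)\Omega_n/\pi$. Lindeberg's condition holds because $|D_n|\le\Omega_n=o(\sqrt{n\Omega_n})$. \qed

\subsection*{Proof of Theorem~\ref{th:int}}
We begin with a linearization, which will also serve for $t_n^\star$. For a deterministic $a_n$ with $|a_n|\le\ind_{[-\Omega_n,\Omega_n]}$, put
\[
Z_n(y)=\frac{\cT\big(K[a_n]*\Fn-K[a_n]*f\big)(y)}{\cT f(y)},\qquad Z_n^0=\frac{\hat f(y_0)}{f(y_0)}-1 .
\]

\begin{lemma}\label{lem:inv}
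Suppose that $\kappa_n/(\ln n)^5\to\infty$. Let $h$ and $y_-$ be random, with $\cT h$ continuous, $\Prob(y_0+1\le y_-\le y_n-\frac12)\to1$, and
\[
\Delta_n=\sup_{y_-\le y\le y_n+1}\Big|\frac{\cT h(y)}{\cT f(y)}-1-Z_n(y)\Big|=o_\Prob(1).
\]
Then, with probability tending to $1$,
\[
\ln\frac{t[h,y_-]}{t_n}=\Big(\frac\gamma\eta+o_\Prob(1)\Big)\big(Z_n(y_n)-Z_n^0+O(\Delta_n)\big).
\]
\end{lemma}

\begin{proof}
Let $l\le2$. By \eqref{potter} and Plancherel's theorem, the variance of $K[a_n]^{(l)}*\Fn(y)$ is at most
\[
\frac1n\int K[a_n]^{(l)}(z)^2f(y-z)\,dz\lesssim\frac{\Omega_n^{5}H(y)}{n}.
\]
The functions $\partial_\tau^l\psi_\tau$ have a common integrable majorant. On $[y_0+1,\infty)$, the derivatives of $\tau(y)$ are bounded, $\cT f\asymp H$, and $|(\cT f)^{(l)}|\lesssim H$. Minkowski's inequality therefore gives $\E Z_n^{(l)}(y)^2\lesssim\Omega_n^5/(nH(y))$. By Sobolev's inequality on $I=[y_0+1,y_n+1]$ and \eqref{potter},
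\[
\E\sup_I\big(Z_n^2+Z_n'^2\big)\lesssim\int_I\frac{\Omega_n^5}{nH(y)}\,dy\lesssim\frac{\Omega_n^5}{\kappa_n}\to0 .
\]
So the ratio of the estimated conditional tail to the true one tends to $1$ in probability, uniformly on $[y_-,y_n+1]$. The true tail is decreasing, and its logarithmic slope has a nonzero limit by Lemma~\ref{lem:rv}. Hence the first crossing $\hat y$ satisfies $\hat y-y_n=o_\Prob(1)$, and equality holds at $\hat y$. With $t=t[h,y_-]$, this equality reads
\[
\frac{p_n}{\bar\Phi_{R^*}(t)}=\frac{1+Z_n(\hat y)+O(\Delta_n)}{1+Z_n^0}.
\]
The left side is $1+(\eta/\gamma+o_\Prob(1))\ln(t/t_n)$. Since $|\hat y-y_n|\le2|\ln(t/t_n)|$, we also have $Z_n(\hat y)-Z_n(y_n)=o_\Prob(1)\ln(t/t_n)$. Moving this term to the left proves the lemma.
\end{proof}

Apply the lemma with $a_n=\ind_{[-\Omega_n,\Omega_n]}$, $h=\hat f$ and $y_-=y_0+1$. Here $\Delta_n=o(n^{-1/2})$ by Lemma~\ref{lem:ker}(i). Let $\tau=\tau(y_n)$ and $Q_n=\cT_\tau D_n$. Then $Z_n(y_n)$ is the centered sample mean of the variables $Q_n(y_n-L_i)/\cT f(y_n)$.

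We have $|\cL D_n(s)-\ind_{\{|u|\le\Omega_n\}}|\lesssim e^{-(|u|-\Omega_n)^2/2}$. By \eqref{symbols} and Plancherel's theorem, for each $\lambda\ge0$,
\[
\int Q_n(z)^2e^{2\lambda z}dz=\frac1{2\pi}\int|\Lambda_\tau(s)\,\cL D_n(s)|^2du=\frac{\ln\Omega_n}{4\pi^2\tau}+O(1).
\]
The main term does not depend on $\lambda$, so $\int Q_n(z)^2(e^{\lambda_0z}-1)^2dz=O(1)$. Consequently, for each $\varepsilon>0$,
\[
\int_{|z|>\varepsilon}Q_n(z)^2f(y_n-z)\,dz=O(f(y_n)).
\]
By Lemma~\ref{lem:rv}, $f(y_n-z)/f(y_n)-e^{bz}\to0$ locally uniformly in $z$. Since $\tau\to1$, we get
\[
\E\,Q_n(y_n-L_1)^2\sim f(y_n)\frac{\ln\ln n}{4\pi^2},\qquad \E\,Q_n(y_n-L_1)=O(f(y_n)).
\]
Thus $\operatorname{Var}Z_n(y_n)\sim v_{2,n}$.

All but a vanishing fraction of the second moment of $Q_n(y_n-L_1)$ comes from the event $|L_1-y_n|\le1$. The same is true for $D_n(y_0-L_1)$ and the event $|L_1-y_0|\le1$. These events are eventually disjoint, so the correlation of the two variables tends to $0$ by the Cauchy--Schwarz inequality. The summands of $Z_n(y_n)$ are $O(\Omega_n/\kappa_n)=o(\sqrt{v_{2,n}})$, and those of $Z_n^0$ are $o(\sqrt{v_{1,n}})$. By Lindeberg's theorem,
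\[
(v_{1,n}+v_{2,n})^{-1/2}\big(Z_n(y_n)-Z_n^0\big)\overset d\to\mathcal N(0,1).
\]
This proves the result for $\ln(\hat t_n/t_n)$. It passes to $\hat q_{\alpha_n}/q_{\alpha_n}-1$ by \eqref{target}, since $\sigma_n\to0$ and $t_n\to\infty$. \qed

\subsection*{Proof of Theorem~\ref{th:high}}
Write $k=k_n$ and $y^{(k)}=2\ln W_{[k+1]}$. The variables $U_{(i)}=\bar\Phi_R(W_{[i]})$ are uniform order statistics, so $nH(y^{(k)})/k=1+O_\Prob(k^{-1/2})$. By \eqref{hill}, the regular variation of $|A|$ and the bound $\sqrt kA(n/k)=O(1)$,
\begin{equation}\label{pilot}
\hat\gamma-\gamma=O_\Prob(k^{-1/2}),\qquad\delta(y^{(k)})=O_\Prob(k^{-1/2}),\qquad k=o(n/\ln n).
\end{equation}
With \eqref{hall}, this gives $b(y_n-y^{(k)})=\ln(k/\kappa_n)+o_\Prob(1)$ and
\begin{equation}\label{fit}
\ln\frac{\tilde f(y)}{\Theta(b)H_0(y)}=(b-\hat b)(y-y^{(k)})+O_\Prob(k^{-1/2}),
\end{equation}
where the remainder does not depend on $y$. The fitted conditional tail is
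\[
\tilde S(t)=e^{-\nu(y-y_0)}\Lambda_{\tau(y)}(\hat b)\tilde f(y)/\hat f(y_0).
\]
By \eqref{fit} and Propositions~\ref{prop:second} and~\ref{prop:f},
\[
\ln\frac{\tilde S(t_n)}{p_n}=\frac{\hat\gamma-\gamma}{\hat\gamma}\ln\frac k{\kappa_n}+O_\Prob\big(k^{-1/2}+y_n^\nu\delta(y_n)\big)=o_\Prob(y_n).
\]
Now $\tilde S$ is proportional to the integral in \eqref{craig} with $g(v)=v^{-\nu-\hat b}$. Hence $-d\ln\tilde S/d\ln t$ lies between $2\tau(y)(\nu+\hat b)$ and $2(\nu+\hat b)$. With probability tending to $1$, the crossing therefore occurs in $[y_n/2,2y_n]$, and
\begin{equation}\label{highexp}
\ln\frac{\tilde t_n}{t_n}=(1+o_\Prob(1))\,\frac{\hat\gamma-\gamma}{\eta}\ln\frac k{\kappa_n}+O_\Prob\big(k^{-1/2}+y_n^\nu\delta(y_n)\big).
\end{equation}
Choose $\beta'<\beta$ with $C_0\beta'>\nu$. Since $e^{by_n}\asymp d_nn/k$, Potter's bounds give
\[
\sqrt k\,y_n^\nu\delta(y_n)\lesssim\sqrt k\,|A(n/k)|\;d_n^{-\beta'}(\ln n+\ln d_n)^\nu\to0 .
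\]
The theorem follows from \eqref{hill} and \eqref{highexp}, since $\ln d_n\to\infty$ and $\ln d_n=o(\sqrt k)$. \qed

\subsection*{Proof of Theorem~\ref{th:minimax}(i)}
Denote the three terms of \eqref{rate} by $r_{1,n}^2$, $r_{2,n}^2$ and $r_{3,n}^2$. Put
\[
\omega_n=(k_n^*/\kappa_n)^{(2\beta+1)/N},\qquad\delta_n=(\kappa_n/n)^\beta\asymp\delta(y_n),\qquad\text{so that}\quad\delta_n\omega_n^\nu=\kappa_n^{-1/2}.
\]
For each fixed $C$,
\begin{equation}\label{rfacts}
\begin{aligned}
r_{2,n}^2&\asymp\kappa_n^{-1}\ln\big(2+\ln n/\max(1,\omega_n)\big)&&\text{if }\omega_n\le C\ln n,\\
r_{2,n}&\asymp\delta_n(\ln n)^\nu&&\text{if }\omega_n\ge C^{-1}\ln n,\\
r_n&\gtrsim\big(1+|\ln(k_n^*/\kappa_n)|\big)/\sqrt{k_n^*}&&\text{if }\kappa_n\le Ck_n^*.
\end{aligned}
\end{equation}
For the last line, use $r_{3,n}$ if $\kappa_n\le k_n^*/2$ and $r_{2,n}$ otherwise. In particular, multiplying $\kappa_n$ by a factor bounded away from $0$ and $\infty$ does not change the order of $r_n$.

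It suffices to prove $\ln(t_n^\star/t_n)=O_\Prob(r_n)$ along any sequence of laws in $\cP$. On $\cP$,
\[
\ln\Phi_R^{-1}(1-v)=\gamma\ln(c/v)+O(v^\beta),\qquad v\to0 .
\]
Hence $\hat\gamma=\gamma k^{-1}\sum_{i\le k}\ln(U_{(k+1)}/U_{(i)})+O(U_{(k+1)}^\beta)$, where the sum is distributed as a sum of $k$ independent standard exponential variables. As $(k/n)^\beta\sim k^{-1/2}$, \eqref{pilot} holds. Moreover $|\ln(k/\kappa_n)|\lesssim\ln n+y_n$. The proofs of \eqref{fit} and \eqref{highexp} are therefore valid at every level.

If $\ln(1/p_n)\le(\ln n)^2$, then \eqref{kappa} and \eqref{pilot} give $C^{-1}\le\hat\omega/\omega_n\le C$ with probability tending to $1$, for some constant $C$. Otherwise, $\omega_n$ and $\hat\omega$ both exceed $\Omega_n$ with probability tending to $1$. By a union bound over boundedly many choices, it is enough to treat three cases.

\emph{The estimator $\hat t_n$, when $\omega_n\lesssim1$.} Here $\kappa_n\gtrsim k_n^*$, so Theorem~\ref{th:int} applies. By \eqref{rfacts}, $\sigma_n\lesssim r_n$.

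\emph{The estimator $\tilde t_n$, when $\omega_n\gtrsim\ln n$.} We have $y_n^\nu\delta(y_n)\lesssim\delta_n(\ln n)^\nu+1/n$, as one sees by comparing $y_n$ with a large multiple of $\ln n$. The claim follows from \eqref{highexp} and \eqref{rfacts}.

\emph{The estimator based on $\hat f_j$, for a deterministic $j$ with $2^j\asymp\omega_n$ and $1\le2^j\le\Omega_n/2$.} Here $k_n^*(\ln n)^{-N}\lesssim\kappa_n\lesssim k_n^*$, and $\tilde y-y_n=o_\Prob(1)$ by \eqref{highexp}. We use Lemma~\ref{lem:inv} with $h=\hat f_j$ and $a_n=\ind_{[-\Omega_n,\Omega_n]}-\Pi(\cdot/2^j)$. The function inside the supremum defining $\Delta_n$ is
\[
\big[\cT(D_n*f-f)+\cT(K_j*\tilde f)-\cT(K_j*f)\big]\big/\cT f .
\]
We have $\cT_\tau(K_j*\tilde f)=\Lambda_\tau(\hat b)\,\cL K_j(\hat b)\tilde f$. The entire functions $\cL K_j$ are bounded on vertical strips uniformly in $j$, hence so are their derivatives. By \eqref{lowfreq} and \eqref{fit},
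\[
\Delta_n=O_\Prob\Big(n^{-1/2}+\frac{1+|\ln(k_n^*/\kappa_n)|}{\sqrt{k_n^*}}+2^{j\nu}\delta_n\Big).
\]
Since $2^{j\nu}\delta_n\asymp\kappa_n^{-1/2}$, this is $O_\Prob(r_n)$ by \eqref{rfacts}, and it is $o_\Prob(1)$. Finally, $a_n$ is supported in $2^j\le|u|\le\Omega_n$. By \eqref{potter}, Plancherel's theorem, \eqref{symbols} and \eqref{young},
\[
\E Z_n(y_n)^2\lesssim\frac1{\kappa_n}\int\big(\cT_{\tau(y_n)}K[a_n]\big)(z)^2(1+e^{\lambda_0z})\,dz
\lesssim\frac{\ln(\Omega_n/2^j)}{\kappa_n}\lesssim r_{2,n}^2 .
\]
Since $Z_n^0=O_\Prob(r_{1,n})$, the proof is complete. \qed

\subsection*{Proof of Theorem~\ref{th:minimax}(ii)}

\emph{Step 1: reduction to two points.} Let $b=1/(2\gamma_0)$. Let $P_0$ be the law under which $V$ has density $\varpi(v)=\frac b2e^{-b|v|}$. Unless stated otherwise, all quantities now refer to $P_0$. With $c=\frac b2\cL\chi(b)$,
\[
0\le ce^{-by}-H(y)\le\frac b2\int_{-\infty}^0\chi(y-v)e^{-bv}dv\le\frac b2\,\cL\chi(b+\beta b)\,e^{-b(1+\beta)y}.
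\]
So, for $B$ large, $P_0$ satisfies Definition~\ref{def:class} with $B/2$ in place of $B$. This is the only requirement on $B$. Note that $\ln\varpi$, and hence $\ln f$, is $b$-Lipschitz.

All laws in the supremum have rates $r_n$ of the same order. Indeed, if $\ln(1/p_n)\le(\ln n)^2$, their values of $\kappa_n$ are comparable by \eqref{kappa}. Otherwise $r_n\asymp\ln(1/p_n)/\sqrt{k_n^*}$ for all of them.

For each small fixed $\vartheta>0$, we will find a law $P'$ in the supremum with two properties. First, the $\chi^2$-divergence of $P'$ from $P_0$ for one observation is at most $C\vartheta^2/n$. Second,
\[
|\ln(t_n(P')/t_n)|\gtrsim\vartheta\max(r_{1,n},r_{2,n},r_{3,n}).
\]
For $\vartheta$ small, the two laws of the sample are then within $1/2$ in total variation, and Le Cam's two-point argument gives (ii). For each $n$ we use Step 3, 4 or 5, according to which term is the largest. Likelihood ratios depend on the data only through the $L_i$.

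\emph{Step 2: perturbations with bounded frequencies.} Let $y_*\ge y_0$, and let $a$ be supported in $[-\Omega,\Omega]$, with $\Omega\ge1$. Put
\[
w=f(y_*)\,K[a](\cdot-y_*),\qquad\bar w=\int w,\qquad\text{so that}\quad|\bar w|\le f(y_*)\|a\|_\infty .
\]
The function $1/\cL\varphi$ is entire, and $O(\jp u^Ce^{\pi|u|/2})$ on vertical strips. Also $|\cL K[a](s)|\lesssim\|a\|_\infty e^{-(|u|-\Omega)_+^2/2}$. So $\cL w/\cL\varphi$ is the transform of a real function $\zeta$, with $\varphi*\zeta=w$ and $\int\zeta=\bar w$. Invert it on the lines $\lambda=\pm b$, and use $f(y_*)e^{-b|v-y_*|}\lesssim\varpi(v)$. This gives
\begin{equation}\label{pos}
\sup|\zeta/\varpi|\lesssim\|a\|_\infty\,\Omega^Ce^{\pi\Omega/2}.
\end{equation}
Next, invert $\cL(\chi*\zeta)=\cL w/\Theta$ on the line $\lambda=b(1+\beta)$. With \eqref{young}, this gives
\begin{equation}\label{inclass}
\sup_y\,e^{b(1+\beta)y}|\chi*\zeta(y)|\lesssim e^{\beta by_*}\int|a(u)|\jp u^{-\nu-1/2}du .
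\end{equation}

Suppose that the right side of \eqref{pos} tends to $0$. For fixed real $\vartheta$ and large $n$, the function $(1-\vartheta\bar w)\varpi+\vartheta\zeta$ is then a probability density for $V$. Call this law $P_\vartheta$. Under it, $f$ becomes $(1-\vartheta\bar w)f+\vartheta w$, and $H$ becomes $(1-\vartheta\bar w)H+\vartheta\chi*\zeta$. Thus $P_\vartheta$ belongs to $\cP$, with index $\gamma_0$, as soon as $|\vartheta|$ times the right side of \eqref{inclass} is small enough. Its $\chi^2$-divergence from $P_0$ for one observation is at most $\vartheta^2\int w^2/f$.

Moreover, $\sup|w/f|\le\sup|\zeta/\varpi|\to0$. Evaluate \eqref{exact} under $P_\vartheta$ at the point $t_n$, and use the slope in Lemma~\ref{lem:rv}, which is uniform on $\cP$. We get
\begin{equation}\label{shift}
\ln\frac{t_n(P_\vartheta)}{t_n}=\Big(\frac\gamma\eta+o(1)\Big)\vartheta\,\mathcal E(w),\qquad
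\mathcal E(w)=\frac{\cT w(y_n)}{\cT f(y_n)}-\frac{w(y_0)}{f(y_0)} .
\end{equation}

\emph{Step 3: the term $r_{1,n}$.} Take
\[
y_*=y_0,\qquad\Omega=\frac{\ln n}\pi-\sqrt{\ln n},\qquad a=\varepsilon\ind_{[-\Omega,\Omega]},\qquad\varepsilon^2=\frac{\pi}{nf(y_0)\Omega},
\]
and call the resulting function $w_1$. The right sides of \eqref{pos} and \eqref{inclass} tend to $0$. We have $\int\check a^2=\varepsilon^2\Omega/\pi$ and $|\check a(z)|\le\varepsilon/|z|$. Hence $n\int w_1^2/f\to1$, and the part of this integral outside $[y_0-1,y_0+1]$ tends to $0$. The Gaussian factor gives $\cT w_1(y_n)/\cT f(y_n)=o(\varepsilon)$. Therefore
\[
\mathcal E(w_1)\sim-\varepsilon\Omega/\pi\sim-\sqrt{v_{1,n}},\qquad\text{and}\quad\sqrt{v_{1,n}}\asymp r_{1,n}.
\]

\emph{Step 4: the term $r_{2,n}$.} Take $y_*=y_n$ and
\[
\Omega=\frac{\ln k_n^*}{2\pi},\qquad\omega'=\min\big(\max(\omega_n,\ln\Omega),\Omega/2\big),\qquad l_n=\ln\frac\Omega{\omega'}\ge\ln2,
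\]
\[
a(u)=\varepsilon\,(-iu)^{-1/2}\,\ind_{\{\omega'\le|u|\le\Omega\}},\qquad
\varepsilon=\min\Big\{\Big(\frac{\pi}{nf(y_n)l_n}\Big)^{1/2},\ \delta_n\omega'^\nu\Big\},
\]
with the principal branch of the root. Call the resulting function $w_2$. Since $nf(y_n)\asymp\kappa_n$ and $\min(\kappa_n^{-1/2},\delta_n)\le(k_n^*)^{-1/2}$, we have $\varepsilon\lesssim\Omega^\nu(k_n^*)^{-1/2}$. As $e^{\pi\Omega/2}=(k_n^*)^{1/4}$, the right side of \eqref{pos} tends to $0$. The right side of \eqref{inclass} is $\lesssim\varepsilon/(\delta_n\omega'^\nu)\le1$, so $P_\vartheta\in\cP$ for small $\vartheta$.

Plancherel's theorem and an integration by parts give
\begin{equation}\label{w2}
\int\check a^2=\varepsilon^2l_n/\pi,\qquad|\check a(z)|\lesssim\varepsilon/|z| .
\end{equation}
Hence $n\int w_2^2/f\le nf(y_n)\int e^{b|z|-z^2}\check a(z)^2dz\lesssim1$, and $w_2(y_0)=o(\varepsilon)$. Since $\omega'\to\infty$, the expansion in \eqref{symbols} for $\psi_\tau(z)e^{-z^2/2}$ yields
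\[
\cT w_2(y_n)=\frac{f(y_n)}{2\pi}\int a(u)\Big(\frac{(iu)^{-1/2}}{2\sqrt{\pi\tau(y_n)}}+O(|u|^{-1})\Big)du\sim\frac{f(y_n)\,\varepsilon l_n}{2\pi^{3/2}} .
\]
Thus
\begin{equation}\label{E2}
\mathcal E(w_2)\sim\frac{\varepsilon l_n}{2\pi^{3/2}\Lambda_1(b)} .
\end{equation}
If $\omega_n\le\Omega/2$, then $\delta_n\omega'^\nu\ge\kappa_n^{-1/2}$, so $\varepsilon l_n\asymp\sqrt{l_n/\kappa_n}$. In this case $l_n\asymp\ln(2+\ln n/\max(1,\omega_n))$. If $\omega_n>\Omega/2$, then $l_n=\ln2$ and $\varepsilon\asymp\delta_n(\ln n)^\nu$. In both cases $\mathcal E(w_2)\asymp r_{2,n}$, by \eqref{rfacts}.

\emph{Step 5: the term $r_{3,n}$.} Along the indices where $r_{3,n}$ is the largest term, $k_n^*/\kappa_n\to\infty$. Indeed, $r_{3,n}=0$ if $\kappa_n\ge k_n^*$, and $r_{3,n}=o(r_{2,n})$ if $\kappa_n\asymp k_n^*$. Define $v_*>0$ by $ne^{-bv_*}=k_n^*$, and put
\[
\varepsilon=\vartheta/\sqrt{k_n^*}=\vartheta e^{-\beta bv_*},\qquad\zeta(v)=\varpi(v)\big(e^{\varepsilon(v-v_*)_+}-1\big).
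\]
Let $P'$ be the law under which the density of $V$ is proportional to $\varpi+\zeta$. We have $\int\zeta=o(\varepsilon)$. Even if $V$ were observed, the $\chi^2$-divergence would be at most $\int\zeta^2/\varpi\lesssim\varepsilon^2e^{-bv_*}=\vartheta^2/n$.

Let us check that $P'\in\cP$. Put $b'=b-\varepsilon$ and $\lambda'=b'(1+\beta)$, so that $\beta b/2\le\lambda'-b\le\beta b$ for large $n$. For all real $v$,
\[
0\le\zeta(v)-\tfrac b2e^{-bv}\big(e^{\varepsilon(v-v_*)}-1\big)\le\tfrac b2e^{-bv}\varepsilon(v_*-v)_+\lesssim\varepsilon e^{-bv}e^{(\lambda'-b)(v_*-v)}\le\vartheta e^{-\lambda'v}.
\]
Convolve with $\chi$, and put $c'=\frac b2\cL\chi(b')e^{-\varepsilon v_*}$, which tends to $c$. We get
\[
|H(y)+\chi*\zeta(y)-c'e^{-b'y}|\le(cB/2+C\vartheta)e^{-\lambda'y},\qquad y\ge0 .
\]
So for small $\vartheta$ and large $n$, $P'\in\cP$, and its index $1/(2b')$ is within $(k_n^*)^{-1/2}$ of $\gamma_0$.

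Put $w=\varphi*\zeta$ and $z_n=\varepsilon(y_n-v_*)$. Since $b(y_n-v_*)=\ln(k_n^*/\kappa_n)+O(1)$, we have $z_n\asymp\vartheta r_{3,n}$. For $y\ge y_n$ and some constant $c_1\in(0,1)$,
\[
w(y)\ge(e^{z_n}-1)\int_y^\infty\varphi(y-v)\varpi(v)\,dv\ge c_1(e^{z_n}-1)f(y).
\]
On the other hand, $w(y_0)\lesssim\int\zeta=o(z_n)$. By convexity, $1+c_1(e^{z_n}-1)\ge e^{c_1z_n}$. So by \eqref{exact}, the conditional tail of $P'$ at $t_n$ is at least $p_ne^{(c_1-o(1))z_n}$. Lemma~\ref{lem:rv} then gives $\ln(t_n(P')/t_n)\gtrsim\vartheta r_{3,n}$. \qed

\subsection*{Proof of Theorem~\ref{th:eff}}
The upper bound is Theorem~\ref{th:int}, applied along arbitrary sequences of laws.

For the lower bound we keep the notation of Steps 1 to 4. Now $\omega_n=O(1)$. In Step 4 we therefore have $\omega'=\ln\Omega$, $l_n\sim\ln\ln n$, and $\varepsilon^2=\pi/(nf(y_n)l_n)=o(\delta_n^2\omega'^{2\nu})$. The right side of \eqref{inclass} thus tends to $0$ for $w_2$ as well as for $w_1$. By \eqref{w2}, $n\int w_2^2/f\to1$, and the part of this integral outside $[y_n-1,y_n+1]$ tends to $0$. Hence $n\int w_1w_2/f\to0$. By \eqref{E2}, $\mathcal E(w_2)\sim\sqrt{v_{2,n}}$. The bound on $\bar w$ in Step 2 gives $n\bar w_1^2\to0$ and $n\bar w_2^2\to0$.

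By linearity, Step 2 applies to
\[
w=\frac{\sqrt{v_{2,n}}\,w_2-\sqrt{v_{1,n}}\,w_1}{\sqrt{v_{1,n}+v_{2,n}}} .
\]
For every fixed $\vartheta\in\R$, the law $P_\vartheta$ eventually belongs to $\cP$ and has index $\gamma_0$. By \eqref{shift},
\[
\ln t_n(P_\vartheta)=\ln t_n+\sigma_n(\vartheta+o(1)),\qquad\text{and}\quad\sigma_n(P_\vartheta)\sim\sigma_n .
\]
The score $s_n=w/f-\bar w$ is centered under $P_0$, with $\sup|s_n|\to0$ and $n\E s_n(L_1)^2\to1$. So the log-likelihood ratio satisfies
\[
\sum_{i=1}^n\ln\big(1+\vartheta s_n(L_i)\big)=\vartheta G_n-\vartheta^2/2+o_\Prob(1),\qquad G_n=\sum_{i=1}^ns_n(L_i)\overset d\to\mathcal N(0,1).
\]
Under this expansion, the H\'ajek--Le Cam theorem (\cite{vdVW}, Theorem 3.11.5) states that, for any statistics $S_n$ and any $z'>0$,
\[
\sup_{I\subset\R\text{ finite}}\ \liminf_{n\to\infty}\ \max_{\vartheta\in I}\ \Prob_{P_\vartheta}(|S_n-\vartheta|>z')\ge\Prob(|G|>z').
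\]
Take $S_n=\sigma_n^{-1}\ln(T_n/t_n)$, with $\sigma_n$ and $t_n$ computed under $P_0$, and let $z'$ decrease to $z$. \qed

\end{document}
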